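\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\Pin}{\Pi^\nabla_k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Virtual element stabilization on arbitrary polygons]{Stabilization of the nonconforming virtual element method on arbitrary polygons, uniformly in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

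\begin{abstract}
We construct a computable stabilization for the nonconforming virtual element method whose stability constants are $1$ and $1+\varepsilon$ on every simple polygon and for every degree $k$. Nothing is assumed about star-shapedness, aspect ratio, angles, or the number and lengths of the edges. The stabilization is the least energy compatible with the degrees of freedom in an explicit space of dimension $O(k^2+N(k+\log(1/\varepsilon)))$, where $N$ is the number of edges and the implied constant is absolute. For $\varepsilon\ge2^{-k}$ this dimension is optimal up to an absolute factor. The same space stabilizes the conforming method. On uniformly star-shaped elements with arbitrary edges, we deduce error estimates of optimal order in both the mesh size and the degree.
\end{abstract}

\maketitle

\section{Introduction}

The virtual element method (VEM) \cite{basic} and its nonconforming version \cite{ALM} discretize elliptic problems on polygonal meshes with local functions that are never evaluated. The energy of the polynomial part of such a function is computed exactly, and the energy of the remainder is replaced by a \emph{stabilization}. The equivalence constants between the stabilization and the true energy enter the error estimates. For the usual choices they deteriorate when the element degenerates or the degree grows; see the survey \cite{survey}.

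For the nonconforming method, Bertoluzza, Manzini, Pennacchio and Prada \cite{BMPP} built stabilizations by duality, working in the span of the degrees of freedom. Their bounds are uniform under two hypotheses, for which we keep their labels:
\begin{itemize}
\item[\textbf{(G1)}] each element $P$ is star-shaped with respect to a ball of radius $\gamma_0\operatorname{diam}P$;
\item[\textbf{(G3)}] apart from a bounded number of exceptions, each edge of $P$ has length comparable to those of its neighbors.
\end{itemize}
Their constants depend on the parameters in these hypotheses and on the degree $k$.

Other works treat particular degeneracies. Small edges are considered in \cite{BLR,BS,BMP} for the conforming VEM and in \cite{DY} for the hybrid high-order method. Certain classes of anisotropic elements are considered, at the lowest order, in \cite{CC,trimmed}. The bounds of \cite{BCMR} are explicit in $k$, but deteriorate algebraically with it. Another line of work replaces the stabilization by finite elements on a subtriangulation \cite{CHW,ZZZM}, by rational approximation \cite{TZ}, or by reduced bases \cite{CBP}. We know of no earlier construction for which both the stability constants and the size of the auxiliary problem are bounded independently of the shape of the polygon.

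In this paper we remove \textbf{(G1)}, \textbf{(G3)} and the dependence on $k$ from the stability bounds, and we make the ratio of the two constants arbitrarily close to one (Theorem~\ref{thm:main}). The proof rests on two facts. First, every polygon with $N$ edges is the union of $O(N)$ \emph{necks}, each an explicit conformal image of a rectangle or half-strip, and a remainder covered by $O(N)$ small disks. Second, the complex derivative of order $k+1$ of a virtual function is holomorphic and satisfies \emph{homogeneous} boundary conditions. It therefore has a rapidly convergent expansion on each piece.

Several of the ideas come from elsewhere. Volkov's block method \cite{Volkov} uses disks and sectors to solve Laplace problems with polynomial data on a fixed polygon, with exponential convergence. Bishop \cite{Bishop} splits a polygon into $O(N)$ thick and thin parts, and represents its conformal map by $O(N)$ short series with constants independent of the geometry. Our decomposition is modeled on his, although we prove what we need directly. We also use a variant of Ruppert's local feature size \cite{Ruppert} and a partition of unity as in \cite{MB}. The new ingredient is an approximation theorem for the whole virtual space, in the relative energy norm, which is uniform in the polygon and explicit in the degree (Theorem~\ref{thm:approx}).

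Section~\ref{sec:vem} recalls the method and states the main result. Section~\ref{sec:algebra} reduces it to an approximation problem, which is solved in Section~\ref{sec:space}. Section~\ref{sec:cons} contains error estimates and extensions, Section~\ref{sec:impl} describes the computation of the matrices, and Section~\ref{sec:concl} concludes. One geometric lemma is proved in the appendix.

\subsection{Notation and geometric setting}
We identify $\R^2$ with $\mathbb C$. A \emph{polygon} $P$ is the open region bounded by a simple closed curve made of $N$ closed segments, the \emph{edges}. Consecutive edges may be collinear. We orient $\partial P$ counterclockwise. We write $\PP_k$ for the real polynomials of degree at most $k$, with $\PP_{-1}=\{0\}$, and $\mathcal A_k$ for the harmonic ones. Sobolev norms and seminorms are denoted by $\|\cdot\|_{m,P}$ and $|\cdot|_{m,P}$, and $a^P(u,v)=\int_P\nabla u\cdot\nabla v$.

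Unless a dependence is indicated, $C$ and the constants in $\lesssim$, $\gtrsim$, $\simeq$ are \emph{absolute}: they do not depend on $P$, $N$, $k$ or any other parameter.

Let $d_P$ be the shortest path distance in $\overline P$. Shortest paths are polygonal and bend only at vertices of $P$. We write $B(x,r)$ for an open Euclidean disk and $B_P(x,r)=\{y\in\overline P:d_P(x,y)<r\}$. For $x\in\overline P$, let
\[
\rho(x)=\text{the second smallest of the $N$ numbers } d_P(x,e),\quad e\text{ an edge}.
\]
This function is $1$-Lipschitz for $d_P$ and vanishes exactly at the vertices. If $0<r\le\rho(x)$, then $B_P(x,r)$ contains no vertex and meets at most one edge. It is therefore either $B(x,r)$, or the intersection of $B(x,r)$ with a closed half-plane that contains $x$ and is bounded by the line of that edge.

\section{The nonconforming method and the main result}\label{sec:vem}

Let $\Omega$ be a polygonal domain, let $f\in L^2(\Omega)$, and let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$. Let $\Omega_h$ be an edge-to-edge partition of $\Omega$ into polygons of diameters $h_P\le h$.

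\subsection{The spaces}
For $k\ge1$, the local space of \cite{ALM} is
\[
V_k(P)=\{v\in H^1(P):\ \Delta v\in\PP_{k-2},\ \ \partial_nv|_e\in\PP_{k-1}(e)\text{ for each edge }e\},
\]
that is, the space of weak solutions of Neumann problems with such data. Its dimension is $Nk+k(k-1)/2$. The degrees of freedom are the moments against $\PP_{k-1}(e)$ on each edge and against $\PP_{k-2}$ on $P$. They span a space $V_k^*\subset H^1(P)'$.

By the solvability of the Neumann problem, the functionals $a^P(z,\cdot)$ with $z\in V_k(P)$ are exactly the elements of $V_k^*$ that vanish on constants. Hence $v,w\in H^1(P)$ have the same degrees of freedom if and only if
\begin{equation}\label{eq:dofs}
a^P(w-v,z)=0\quad\forall z\in V_k(P),\qquad\text{and}\qquad\int_{\partial P}(w-v)=0 .
\end{equation}
The global space $V_h$ consists of the functions that belong to $V_k(P)$ on each element, and whose edge moments agree across interior edges and vanish on $\partial\Omega$. It is normed by $|v|_{1,h}^2=\sum_P|v|^2_{1,P}$.

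\subsection{The discrete problem}
Let $\Pin$ be the $a^P$-orthogonal projection onto $\PP_k$ that preserves the mean over $\partial P$. It can be computed from the degrees of freedom. Given a stabilization $\sigma^P$, set
\[
a_h^P(v,w)=a^P(\Pin v,\Pin w)+\sigma^P(v-\Pin v,w-\Pin w).
\]
The discrete solution $u_h\in V_h$ is defined by
\begin{equation}\label{eq:scheme}
\sum_Pa_h^P(u_h,v)=\sum_P\int_Pf\,\pi_Pv\qquad\forall v\in V_h,
\end{equation}
where $\pi_P$ is the $L^2(P)$ projection onto $\PP_{k-2}$ if $k\ge2$, and the mean over $\partial P$ if $k=1$.

\begin{theorem}\label{thm:main}
Let $P$ be any polygon with $N$ edges, let $k\ge1$ and let $0<\varepsilon\le1$. The construction of Section~\ref{sec:space} gives a space $W$ with $\PP_k\subset W\subset H^1(P)$ and
\[
\dim W\le\dim\PP_k+CN\big(k+\log(1/\varepsilon)\big)
\]
that has the following properties.
\begin{enumerate}
\item[(i)] For each $v\in V_k(P)$, among the functions of $W$ with the same degrees of freedom as $v$ there is exactly one of least energy. We call it $Rv$. The map $R$ is linear.
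\item[(ii)] The form $\sigma^P(v,w)=a^P(Rv,Rw)$ satisfies
\[
a^P(v,v)\le\sigma^P(v,v)\le(1+\varepsilon)\,a^P(v,v)\qquad\forall v\in V_k(P).
\]
With this stabilization, $a_h^P=\sigma^P$.
\item[(iii)] $|v-Rv|_{1,P}\le\sqrt\varepsilon\,|v-\Pin v|_{1,P}$ for all $v\in V_k(P)$.
\end{enumerate}
\end{theorem}

The matrix of $\sigma^P$ is obtained from one linear system, whose entries are integrals available in closed form; see Section~\ref{sec:impl}.

\begin{remark}
Any space with property (i) has dimension at least $\dim V_k(P)$. For $\varepsilon\ge2^{-k}$ the theorem gives $\dim W\lesssim Nk+k^2\lesssim\dim V_k(P)$. Thus the size of $W$ is optimal up to an absolute factor, even if the stability constants are required to tend to one exponentially fast in $k$.
\end{remark}

\section{Algebraic construction of a stabilization from an auxiliary space}\label{sec:algebra}

The following statement is a quantitative version of the duality argument in \cite[Section~3]{BMPP}.

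\begin{proposition}\label{prop:abstract}
Let $W$ be finite dimensional, with $\PP_k\subset W\subset H^1(P)$, and let $0<\varepsilon\le1$. Suppose that
\begin{equation}\label{eq:delta}
\inf_{w\in W}|v-w|_{1,P}\le\delta\,|v|_{1,P}\quad\forall v\in V_k(P),\qquad\text{where }\delta^2\le\varepsilon/2 .
\end{equation}
Then conclusions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
We work modulo constants, which are fixed by the last condition in \eqref{eq:dofs}, and write $|\cdot|$ for $|\cdot|_{1,P}$. Let $Q$ be the $a^P$-orthogonal projection onto $W$. For $z\in V_k(P)$ we have $a^P(Qz,z)=|Qz|^2\ge(1-\delta^2)|z|^2$. Given $v\in V_k(P)$, we can therefore find $z\in V_k(P)$ such that $a^P(Qz,y)=a^P(v,y)$ for all $y\in V_k(P)$. By \eqref{eq:dofs}, $Qz$ has the degrees of freedom of $v$. Moreover,
\[
|Qz|^2=a^P(v,z)\le(1-\delta^2)^{-1/2}|v|\,|Qz| .
\]
So $Rv$ is the element of least norm of a nonempty affine space. It is unique, it depends linearly on $v$, and $|Rv|^2\le(1-\delta^2)^{-1}|v|^2\le(1+\varepsilon)|v|^2$.

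By \eqref{eq:dofs} again, $|Rv|^2=|v|^2+|Rv-v|^2$. This gives the lower bound in (ii), the bound $|Rv-v|^2\le\varepsilon|v|^2$, and $Rq=q$ for $q\in\PP_k$. Applying the second of these to $v-\Pin v$ proves (iii). Finally, $Rv=\Pin v+R(v-\Pin v)$ is an $a^P$-orthogonal sum, so $a_h^P=\sigma^P$.
\end{proof}

\section{An auxiliary space for an arbitrary polygon}\label{sec:space}

\begin{theorem}\label{thm:approx}
For every polygon $P$ and all integers $k\ge1$ and $p\ge6k+7$, the space $W_p$ defined in Step~4 below satisfies $\PP_k\subset W_p\subset H^1(P)$, $\dim W_p\le\dim\PP_k+CNp$, and
\[
\inf_{w\in W_p}|v-w|_{1,P}\le C^k2^{-p}\,\|\nabla v-\mathbf q\|_{0,P}
\qquad\forall v\in V_k(P),\ \forall\mathbf q\in(\PP_{k-1})^2 .
\]
\end{theorem}

Theorem~\ref{thm:main} follows from this and Proposition~\ref{prop:abstract}, with $\mathbf q=0$ and $p=\lceil C_0(k+\log(1/\varepsilon))\rceil$ for a large absolute constant $C_0$. The proof of Theorem~\ref{thm:approx} has four steps.
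\begin{enumerate}
\item[\emph{Step 1.}] We define the necks and show that, away from their ends, they are disjoint.
\item[\emph{Step 2.}] We show that there are $O(N)$ long necks, and that $O(N)$ balls cover the rest of $P$.
\item[\emph{Step 3.}] We approximate a virtual function on each ball and on each neck.
\item[\emph{Step 4.}] We glue the local approximations.
\end{enumerate}

\subsection*{Step 1. Charts and necks}
Let $(e,e')$ be an ordered pair of distinct edges with unit tangents $\tau,\tau'$, and let $\beta\in[0,5/2)$ satisfy $-\tau'=\ee^{i\pi\beta}\tau$. When $\beta=0$ we keep only one of the two orders of the pair. Let $y$ be the initial vertex of $e$ and $y'$ the final vertex of $e'$. Select $y$ if $d_P(y,e')\le d_P(y',e)$, and $y'$ otherwise. Let $z_0$ be the orthogonal projection of the selected vertex onto the line of $e$. The line of $e'$ has the equation
\[
\im\big(\ee^{-i\pi\beta}\,\overline\tau\,(z-z_0)\big)=b
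\]
for some $b\in\R$. We attach to $(e,e',\beta)$ an entire function $F$ of $\zeta=t+i\theta$, its \emph{chart}.
\begin{enumerate}
\item[(I)] If $\beta=0$ and $b>0$, then $F(\zeta)=z_0+\tau b\zeta/\pi$. If $\beta=0$ and $b\le0$, there is no chart.
\item[(II)] If $0<\beta<1/2$, or if $\beta>0$ and $b=0$, then $F(\zeta)=z_1+\tau\ee^{\beta\zeta}/\beta$. Here $z_1=z_0$ if $b=0$, and otherwise $z_1$ is the intersection point of the two lines.
\item[(III)] If $\beta\ge1/2$ and $b\ne0$, let $\nu=1$ for $\beta\le3/2$ and $\nu=2$ otherwise. Then
\[
F(\zeta)=z_0+\tau|b|\Big(\frac{\ee^{\beta\zeta}}\beta+c\int_0^\zeta\ee^{(\beta-\nu)s}ds\Big),
\qquad c=\operatorname{sign}(b)\,\frac{\beta-\nu}{\sin\pi\beta},
\]
with $c$ defined by continuity at $\beta=\nu$. Note that $|c|\le1/2$. In this case only the values $t>0$ are allowed.
\end{enumerate}
Types (I) and (II) describe strips and wedges. Type (III) describes a wide sector whose sides miss each other slightly, as they do around a small step in the boundary. A direct computation shows that $F$ maps $\{\theta=0\}$ into the line of $e$ and $\{\theta=\pi\}$ into the line of $e'$. For the allowed values of $t$,
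\begin{equation}\label{eq:Fprime}
F'(\zeta)=\kappa\,\ee^{\beta\zeta}(1+c\,\ee^{-\nu\zeta}),\qquad\kappa/\tau>0,\qquad|c\,\ee^{-\nu\zeta}|\le\tfrac12,
\end{equation}
where $c=0$ for types (I) and (II).

Call an allowed value $t$ \emph{admissible} if $\gamma_t:\theta\mapsto F(t+i\theta)$, $0\le\theta\le\pi$, is a simple arc that joins an interior point of $e$ to an interior point of $e'$ and otherwise lies in $P$. These arcs are regular and orthogonal to the two edges, so the admissible values form an open set. For each of its components $I$, we call
\[
\omega=F(I\times[0,\pi])
\]
a \emph{neck}. Since $P$ is bounded, $I$ is bounded above, and it can be unbounded below only for type (II).

The map $F$ is injective on $I\times[0,\pi]$. Indeed, $\gamma_t$ cuts $\overline P$ into two closed parts. Let $P_t$ be the one into which $\partial_tF$ points. The inclusion $P_{t'}\subset P_t\setminus\gamma_t$ holds for small $t'-t>0$, locally uniformly in $t$, and hence for all $t<t'$ in $I$. Thus $F$ is a homeomorphism onto $\omega$, which is relatively open in $\overline P$. We put
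\[
\dep(t)=\dist(t,\R\setminus I),\qquad\omega^\ell=F\big(\{t:\dep(t)>\ell\}\times[0,\pi]\big).
\]

\begin{lemma}\label{lem:scale}
There is an absolute constant $\lambda\in(0,1/3]$ such that, for every neck and every $\zeta=t+i\theta$ with $\dep(t)\ge1$ and $0\le\theta\le\pi$,
\[
\rho(F(\zeta))\simeq|F'(\zeta)|\simeq|\kappa|\ee^{\beta t},\qquad
B_P\big(F(\zeta),3\lambda\rho(F(\zeta))\big)\subset F\big((t-1,t+1)\times[0,\pi]\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Fprime}, $|F'|\simeq|\kappa|\ee^{\beta t}$ on $(t-1,t+1)\times[0,\pi]$. The arc $\gamma_t$ joins $F(\zeta)$ to two edges, so $\rho(F(\zeta))\lesssim|F'(\zeta)|$. Conversely, a path in $\overline P$ that starts at $F(\zeta)$, and is shorter than a small absolute multiple of $|F'(\zeta)|$, lifts under $F$ to a path of length less than $1/2$. It stays in the image of the rectangle and meets at most one edge. This gives the lower bound on $\rho$ and the inclusion.
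\end{proof}

\begin{lemma}\label{lem:disjoint}
There is an absolute constant $L\ge1$ such that the sets $\omega^L$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $x\in\omega_1^L\cap\omega_2^L$, and let $\gamma$ be the arc $\gamma_t$ of $\omega_2$ through $x$. By Lemma~\ref{lem:scale}, $\int_\gamma ds/\rho\lesssim1$, whereas any path from $x$ that leaves $\omega_1^1$ has $\int ds/\rho\gtrsim L-1$. For large $L$ we conclude that $\gamma\subset\omega_1$.

The endpoints of $\gamma$ lie on distinct edges. So $F_1^{-1}\gamma$ is a simple arc that crosses the strip $0\le\theta\le\pi$ and meets both sides orthogonally. By the theorem of turning tangents, its tangent has total rotation zero. By \eqref{eq:Fprime}, the tangent of $\gamma$ then rotates by $\pi\beta_1$ if $(e_2,e_2')=(e_1,e_1')$, and by $-\pi\beta_1$ if the order is reversed. In the chart $F_2$ the same rotation equals $\pi\beta_2$. The reversed order would force $\beta_1=\beta_2=0$, which our convention excludes.

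The two necks therefore have the same chart $F$. Since $F'/\tau>0$ at the allowed real values, $F$ is injective on them. The initial point of $\gamma$ then shows that $I_1$ and $I_2$ intersect, so they coincide.
\end{proof}

\subsection*{Step 2. Counting the necks and covering the remainder}
From each vertex, follow those of the four coordinate directions that point into $P$, until $\partial P$ is met again. Let $Z$ consist of the vertices and the points so reached. Then $\#Z\le5N$. The next lemma says that a point lies deep in a neck unless $Z$ has two well separated points near it, at its own scale. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:structure}
For each $\ell>0$ there is $M\ge1$, depending only on $\ell$, with the following property. If $x\in P$ belongs to no set $\omega^\ell$, then $B(x,M\rho(x))$ contains two points of $Z$ at distance at least $\rho(x)/M$ from each other.
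\end{lemma}

\begin{lemma}\label{lem:measure}
The measure $d\mu=\rho^{-2}dx$ satisfies $\mu\big(P\setminus\bigcup_\omega\omega^\ell\big)\le C(\ell)N$.
\end{lemma}

\begin{proof}
We use the standard farthest point ordering $\xi_1,\xi_2,\dots$ of $Z$: each $\xi_i$ maximizes the distance $s_i$ to the set of its predecessors, and $s_1=\infty$. For every $s>0$, each point of $Z$ is at distance less than $s$ from some $\xi_i$ with $s_i\ge s$.

Let $x$ belong to no $\omega^\ell$, and put $\rho=\rho(x)$ and $s=\rho/(2M)$. The two points of Lemma~\ref{lem:structure} are at distance less than $s$ from two points $\xi_i,\xi_j$ with $s_i,s_j\ge s$. These are distinct, say $i>j$. Then
\[
\frac{\rho}{2M}\le s_i\le|\xi_i-\xi_j|\le3M\rho,\qquad|x-\xi_i|\le2M\rho\le4M^2s_i .
\]
So $x$ belongs to one of the sets $\{x\in P:|x-\xi_i|\le4M^2s_i,\ \rho(x)\ge s_i/(3M)\}$ with $i\ge2$. Each of them has $\mu$-measure at most $144\pi M^6$.
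\end{proof}

From now on we retain only the necks with $\omega^{L+3}\ne\emptyset$, and we call $\omega^{L+2}$ the \emph{core} of $\omega$. For a retained neck, $\mu(\omega^L\setminus\omega^{L+1})\gtrsim1$ by Lemma~\ref{lem:scale}. By Lemma~\ref{lem:disjoint}, these sets are disjoint from each other and from $\bigcup\omega^{L+1}$. Lemma~\ref{lem:measure} shows that there are at most $CN$ retained necks.

Let $K$ be the set $\overline P$ with the vertices and the cores removed. Put $r(x)=\lambda\rho(x)$, which is $\frac13$-Lipschitz for $d_P$. Choose points $x_j\in K$ one at a time, for as long as possible, so that the balls $B_P(x_j,r_j/200)$ are disjoint, where $r_j=r(x_j)$. Each of these balls has $\mu$-measure $\gtrsim1$. None meets a set $\omega^{L+4}$, since Lemma~\ref{lem:scale} would then give $x_j\in\omega^{L+3}$. By Lemma~\ref{lem:measure}, the process stops after at most $CN$ points.

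By maximality, every $x\in K$ satisfies $d_P(x,x_j)<(r(x)+r_j)/200$ for some $j$. Hence the balls $B_P(x_j,r_j/80)$ cover $K$. Set
\[
B_j=B_P(x_j,r_j),\qquad B_j'=B_P(x_j,r_j/32).
\]
The Lipschitz bound on $r$ gives
\begin{equation}\label{eq:Bj}
\tfrac23r_j\le r(x)\le\tfrac43r_j\quad\text{and}\quad B_j\subset B_P(x,3r(x))\qquad\text{for all }x\in B_j .
\end{equation}
Comparing the areas of the disjoint small balls, we see that each point belongs to at most $C$ of the $B_j$.

Let $\chi_j$ be a piecewise linear cutoff function with values in $[0,1]$ and $|\nabla\chi_j|\lesssim1/r_j$. We take it equal to $1$ on the square of center $x_j$ and half-side $r_j/80$, and to $0$ outside the concentric square of half-side $r_j/50$. We restrict it to $B_j'$ and extend it by zero to $\overline P$. The piecewise polynomial functions $\phi_j=\chi_j\prod_{i<j}(1-\chi_i)$ then satisfy
\begin{equation}\label{eq:pu}
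\operatorname{supp}\phi_j\subset B_j',\qquad0\le\phi_j\le1,\qquad|\nabla\phi_j|\lesssim1/r_j,\qquad\sum\nolimits_j\phi_j=1\ \text{ near }K .
\end{equation}

\subsection*{Step 3. Local expansions of a virtual function}
Fix $v\in V_k(P)$ and $\mathbf q\in(\PP_{k-1})^2$, and write $E(U)=\|\nabla v-\mathbf q\|_{0,U}$ for $U\subset\overline P$. Choose $q\in\PP_k$ with $\Delta q=\Delta v$. Since $P$ is simply connected,
\[
v=q+\re g,\qquad g\text{ holomorphic in }P .
\]
On a thin polygon, both terms can have much more energy than $v$. We never estimate them separately, and use only the derivatives of $g$ of order greater than $k$.

\begin{lemma}\label{lem:pointwise}
Let $m\ge k$. The function $g$ continues analytically across the interior of each edge, and $\tau^{m+1}g^{(m+1)}$ is real there, where $\tau$ is the unit tangent. For $x\in\overline P$ and $0<r\le\rho(x)$,
\begin{equation}\label{eq:pointwise}
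|g^{(m+1)}(x)|\le m!\,(16/r)^{m+1}E(B_P(x,r)).
\end{equation}
\end{lemma}

\begin{proof}
Move the edge to the real axis by a rigid motion. On it, the normal derivative of $\re g$ is a polynomial of degree at most $k-1$. After subtracting from $g$ a complex polynomial of degree at most $k$, this derivative vanishes. Even reflection then gives the first assertion.

Let $B(z_*,s)\subset P$. Viewed as a complex function, the conjugate of $\nabla v-\mathbf q$ equals $g'$ plus a polynomial of total degree at most $k-1$ in $z$ and $\overline z$. That polynomial has angular frequencies at most $k-1$ about $z_*$, so it is orthogonal to $(z-z_*)^m$ in $L^2(B(z_*,s))$. Testing against $(z-z_*)^m$, whose squared norm is $\pi s^{2m+2}/(m+1)$, we get
\begin{equation}\label{eq:interior}
|g^{(m+1)}(z_*)|\le m!\,\sqrt{\frac{m+1}\pi}\,\frac{E(B(z_*,s))}{s^{m+1}}\le m!\,(2/s)^{m+1}E(B(z_*,s)).
\end{equation}
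This proves \eqref{eq:pointwise} if $\dist(x,\partial P)\ge r/4$.

Otherwise we may assume that the nearest edge lies on the real axis, with $P$ above it, and that $x\in i[0,r/4)$. The upper half of $B(0,3r/4)$ lies in $B_P(x,r)$, and $g^{(m+1)}$ extends to the whole disk by Schwarz reflection. On the circle $|z|=r/2$ we have $|z^2-r^2/4|=r|\im z|$. Using \eqref{eq:interior} with $s=|\im z|/2$, we find on this circle
\[
\big|(z^2-r^2/4)^{m+1}g^{(m+1)}(z)\big|\le m!\,(4r)^{m+1}E(B_P(x,r)).
\]
By the maximum principle the same bound holds at $x$, where $|x^2-r^2/4|\ge r^2/4$.
\end{proof}

Let $w_j\in\mathcal A_p$ be the real part of the Taylor polynomial of degree $p$ of $g$ at $x_j$. Since $p\ge k$, we can sum the remaining terms using \eqref{eq:pointwise}, and obtain
\begin{equation}\label{eq:ball}
|\re g-w_j|+r_j|\nabla(\re g-w_j)|\lesssim2^{-p}E(B_j)\qquad\text{on }B_j' .
\end{equation}

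We turn to a retained neck $\omega$. For $m\in\mathbb Z$, let $g_m$ be a holomorphic function on $\omega$ such that
\begin{equation}\label{eq:gm}
g_m^{(k+1)}(F(\zeta))=\psi_m(\zeta):=(\kappa\ee^{\beta\zeta})^{-k-1}\ee^{m\zeta}.
\end{equation}
It is unique up to a complex polynomial of degree at most $k$. One obtains $g_m\circ F$ from $\psi_m$ by applying $k+1$ times the operation $\psi\mapsto\int\psi F'd\zeta$. So $g_m\circ F$ is an \emph{exponential polynomial}, that is, a finite linear combination of terms $\zeta^j\ee^{\alpha\zeta}$. Define
\[
\mathcal H_\omega=\mathcal A_k+\operatorname{span}\{\re g_m:\ |m|\le p\},
\]
where we keep only $m\ge1$ if $I$ is unbounded. In that case $c=0$, and $g_m\circ F$ can be taken to be a multiple of $\ee^{m\zeta}$ or of $\zeta\ee^{m\zeta}$. In all cases, therefore, the elements of $\mathcal H_\omega$ are bounded and have finite energy on $\omega$.

\begin{lemma}\label{lem:neck}
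There is $w_\omega\in\mathcal H_\omega$ such that $\Theta=(\re g-w_\omega)\circ F$ satisfies
\[
|\Theta|+|\nabla_\zeta\Theta|\le C^k\,\ee^{-p(\dep(t)-L-1)}E(\omega^L)\qquad\text{for }\dep(t)\ge L+2,\ \ 0\le\theta\le\pi .
\]
\end{lemma}

\begin{proof}
Put $G(\zeta)=(\kappa\ee^{\beta\zeta})^{k+1}g^{(k+1)}(F(\zeta))$. The factor $\kappa\ee^{\beta\zeta}$ is a real multiple of $\tau$ for $\theta=0$, and of $\tau'$ for $\theta=\pi$. By Lemma~\ref{lem:pointwise}, $G$ is real on both sides of the strip. By reflection it is a holomorphic function of $\ee^\zeta$ in an annulus, so
\[
G(\zeta)=\sum_{m\in\mathbb Z}c_m\ee^{m\zeta},\qquad c_m\in\R .
\]
Cauchy's estimate and Lemmas~\ref{lem:scale} and~\ref{lem:pointwise} give, for $\dep(t)\ge1$,
\[
|c_m|\ee^{mt}\le\max_\theta|G(t+i\theta)|\le k!\,C^kE\big(F((t-1,t+1)\times[0,\pi])\big).
\]
If $I$ is unbounded, the right-hand side tends to $0$ as $t\to-\infty$, and so $c_m=0$ for $m\le0$. We apply the estimate at the largest $t$ with $\dep(t)=L+1$ when $m>0$, and at the smallest when $m<0$. This yields
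\begin{equation}\label{eq:cm}
|c_m|\ee^{mt}\le k!\,C^k\ee^{-|m|(\dep(t)-L-1)}E(\omega^L)\qquad\text{for }\dep(t)\ge L+1 .
\end{equation}

For $|m|>p$ we now make a particular choice of $g_m$. For $0\le j\le k$, set
\[
\Phi_{m,j}(\zeta)=\frac1{j!}\int_{\zeta\mp\infty}^\zeta\big(F(\zeta)-F(s)\big)^jF'(s)\,\psi_m(s)\,ds .
\]
The path is a horizontal half-line, which comes from the left if $m>0$ and from the right if $m<0$. Only entire functions occur, so it may leave the rectangle. Let $t\in I$ and $A=|\kappa|\ee^{\beta t}$. The formula for $F'$ gives, for all real $s$,
\begin{gather*}
|F'(\zeta+s)|\le2A\ee^{3|s|},\qquad|F(\zeta+s)-F(\zeta)|\le A\ee^{3|s|},\\
|\psi_m(\zeta+s)|\le A^{-k-1}\ee^{3(k+1)|s|}\ee^{m(t+s)} .
\end{gather*}
Since $|m|\ge6(k+1)+2$, the integrals converge, and
\[
|\Phi_{m,j}(\zeta)|\le\frac{2A^{j-k}\ee^{mt}}{j!}\int_0^\infty\ee^{(6(k+1)-|m|)s}ds\le\frac{A^{j-k}\ee^{mt}}{j!}.
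\]
We have $\Phi_{m,j}'=F'\Phi_{m,j-1}$ for $j\ge1$, and $\Phi_{m,0}'=F'\psi_m$. So $g_m=\Phi_{m,k}\circ F^{-1}$ satisfies \eqref{eq:gm}, and
\begin{equation}\label{eq:Phi}
|\Phi_{m,k}|+|\Phi_{m,k}'|\le(2k+1)\,\ee^{mt}/k! .
\end{equation}

By \eqref{eq:cm} and \eqref{eq:Phi}, the series $\sum_mc_mg_m$ converges locally uniformly in $\omega^{L+1}$. Its derivative of order $k+1$ is $g^{(k+1)}$, so it differs from $g$ by a complex polynomial of degree at most $k$. Hence
\[
w_\omega=\re\Big(g-\sum_{|m|>p}c_mg_m\Big)
\]
belongs to $\mathcal H_\omega$. Summing the products of \eqref{eq:cm} and \eqref{eq:Phi} over $|m|>p$ gives the estimate.
\end{proof}

\subsection*{Step 4. Gluing}
The \emph{ends} of a core are the one or two values $s$ with $\dep(s)=L+2$. If there are two, they are more than $2$ apart. By Lemma~\ref{lem:disjoint}, the corresponding arcs $\gamma_s$ lie in $K$.

Take arbitrary $q\in\PP_k$, $w_j\in\mathcal A_p$ for each $j$, and $w_\omega\in\mathcal H_\omega$ for each retained neck. Put $w_K=\sum_j\phi_jw_j$, and define $w=q+w_K$ on $K$. On the core of $\omega$, define
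\begin{equation}\label{eq:glue}
w(F(t+i\theta))=(q+w_\omega)(F(t+i\theta))+\sum_{\text{ends }s}(1-|t-s|)_+\,(w_K-w_\omega)(F(s+i\theta)).
\end{equation}
We let $W_p$ be the space of all these functions $w$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The two definitions of $w$ agree on the end arcs, so $W_p\subset H^1(P)$. Clearly $\PP_k\subset W_p$. There are at most $CN$ balls and retained necks, and each contributes at most $4p+2$ dimensions.

Given $v$, take $q$, $w_j$ and $w_\omega$ from Step~3. Near $K$ we have $\re g-w_K=\sum_j\phi_j(\re g-w_j)$. By \eqref{eq:Bj}, \eqref{eq:pu} and \eqref{eq:ball},
\begin{equation}\label{eq:thick}
|\re g-w_K|+\rho\,|\nabla(\re g-w_K)|\lesssim2^{-p}\sum\nolimits_jE(B_j)\,\mathbf 1_{B_j'}\qquad\text{near }K .
\end{equation}
Since $\mu(B_j)\lesssim1$ and the $B_j$ have bounded overlap,
\[
|v-w|_{1,K}^2\lesssim4^{-p}\sum\nolimits_jE(B_j)^2\lesssim4^{-p}E(P)^2 .
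\]

If $B_j$ meets an end arc of $\omega$, then $B_j\subset\omega^L$, by \eqref{eq:Bj} and Lemma~\ref{lem:scale}. On that arc, $|F'|\simeq\rho$. So \eqref{eq:thick} and Lemma~\ref{lem:neck} show that $\theta\mapsto(w_K-w_\omega)(F(s+i\theta))$ has norm at most $C^k2^{-p}E(\omega^L)$ in $W^{1,\infty}(0,\pi)$. The Dirichlet integral is conformally invariant, so we may compute it in the variable $\zeta$. From \eqref{eq:glue} and Lemma~\ref{lem:neck} we get
\[
|v-w|_{1,\omega^{L+2}}\le C^k2^{-p}E(\omega^L).
\]
The sets $\omega^L$ are disjoint, so adding the squares completes the proof.
\end{proof}

\section{Error estimates and extensions}\label{sec:cons}

\subsection{Error estimates}
Let $u_h$ solve \eqref{eq:scheme} with the stabilization of Theorem~\ref{thm:main}. Let $u_h^*$ solve the ideal scheme, in which $a_h^P$ is replaced by the exact form $a^P$. In the infima below, $q$ ranges over the piecewise polynomials of degree at most $k$.

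\begin{corollary}\label{cor:error}
On every mesh,
\begin{equation}\label{eq:ideal}
|u_h-u_h^*|_{1,h}\le\varepsilon\inf_q|u_h^*-q|_{1,h}.
\end{equation}
If \textbf{\textup{(G1)}} holds and $u\in H^{s+1}(\Omega)$ for an integer $1\le s\le k$, then
\begin{equation}\label{eq:hp}
|u-u_h|_{1,h}+|u-Ru_h|_{1,h}\le C(s,\gamma_0)\,(h/k)^s\,|u|_{s+1,\Omega},
\end{equation}
whatever the number and the lengths of the edges.
\end{corollary}

We use two standard consequences of \textbf{(G1)}. If $z\in H^m(P)$, $m\ge1$ and $j\ge m-1$, there is $q\in\PP_j$ with
\begin{equation}\label{eq:BS}
|z-q|_{i,P}\le C(m,\gamma_0)\big(h_P/(j+1)\big)^{m-i}|z|_{m,P},\qquad0\le i\le m .
\end{equation}
This is the estimate of \cite{BabSuri}, combined with Stein's extension theorem \cite{Stein} and the Bramble--Hilbert lemma. Also, for $z\in H^1(P)$,
\begin{equation}\label{eq:trace}
\|z\|_{0,\partial P}^2\le C(\gamma_0)\big(h_P^{-1}\|z\|_{0,P}^2+\|z\|_{0,P}|z|_{1,P}\big).
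\end{equation}
This follows from the divergence theorem for $z^2(x-x_P)$, where $x_P$ is the center of the ball in \textbf{(G1)}.

\begin{proof}[Proof of Corollary~\ref{cor:error}]
The form $b_h=\sum_P(a_h^P-a^P)$ is positive semidefinite, is bounded by $\varepsilon|\cdot|_{1,h}^2$, and vanishes on piecewise polynomials. For $\xi=u_h-u_h^*$ we obtain
\[
|\xi|_{1,h}^2\le\sum_Pa_h^P(\xi,\xi)=-b_h(u_h^*-q,\xi)\le\varepsilon|u_h^*-q|_{1,h}|\xi|_{1,h},
\]
which is \eqref{eq:ideal}.

In the rest of the proof, constants may depend on $s$ and $\gamma_0$. Let $u_I\in V_h$ have the degrees of freedom of $u$. By \eqref{eq:dofs}, $|u-u_I|_{1,h}\le\inf_q|u-q|_{1,h}$, and $\xi=u_I-u_h^*$ satisfies
\[
|\xi|_{1,h}^2=\sum_P\Big(a^P(u,\xi)-\int_Pf\,\pi_P\xi\Big)=\sum_P\int_Pf(\xi-\pi_P\xi)+\sum_P\int_{\partial P}\xi\,\partial_nu .
\]
Each term of the first sum is $\lesssim(h/k)^s|f|_{s-1,P}|\xi|_{1,P}$. For $k\ge2$ this follows from orthogonality and \eqref{eq:BS}, and for $k=1$ from the Poincar\'e inequality.

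In the second sum we may subtract from $\partial_nu$ its edgewise $L^2$ projection onto $\PP_{k-1}$, because $\xi\in V_h$. We may then subtract from $\xi|_P$ any $q'\in\PP_{k-1}$. For any $q\in\PP_k$, the resulting term is at most $\|\nabla(u-q)\|_{0,\partial P}\|\xi-q'\|_{0,\partial P}$. By \eqref{eq:BS} and \eqref{eq:trace}, this product can be made $\lesssim(h/k)^{s-1/2}|u|_{s+1,P}\,(h/k)^{1/2}|\xi|_{1,P}$.

Thus $|u-u_h^*|_{1,h}\lesssim(h/k)^s|u|_{s+1,\Omega}$. Estimate \eqref{eq:hp} follows from \eqref{eq:ideal}, Theorem~\ref{thm:main}(iii) and the triangle inequality.
\end{proof}

Some hypothesis on the mesh is needed for convergence, for reasons unrelated to the stabilization. For $k=1$ on triangles, every stabilization gives the Crouzeix--Raviart element, which can fail to converge on distorted triangulations \cite{Oswald}.

\subsection{The conforming method}
Let $V_k^{\rm c}(P)$ be the space of \cite{basic}. It consists of the $v\in H^1(P)$ with $\Delta v\in\PP_{k-2}$ whose trace is continuous and belongs to $\PP_k(e)$ on each edge. Write $\curl w=(\partial_2w,-\partial_1w)$.

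\begin{corollary}
Let $W=W_p$ be the space of Theorem~\ref{thm:main}, and let $Q$ be the $L^2(P)^2$ projection onto $\nabla\PP_k+\curl W$. For every polygon and every $v\in V_k^{\rm c}(P)$, the field $Q\nabla v$ is computable from the trace of $v$ and its moments against $\PP_{k-2}$, and
\[
(1-\varepsilon/2)\,a^P(v,v)\le\|Q\nabla v\|_{0,P}^2\le a^P(v,v).
\]
\end{corollary}

\begin{proof}
The products $\int_P\nabla v\cdot\nabla q$ with $q\in\PP_k$ are computable by Green's formula. For $w\in H^1(P)$ we have $\int_P\nabla v\cdot\curl w=-\int_{\partial P}w\,\partial_\tau v$. This proves computability.

Choose $q\in\PP_k$ with $\Delta q=\Delta v$, and write $\nabla(v-q)=\curl\tilde v$ with $\tilde v\in H^1(P)$. The same identity gives $a^P(\tilde v,w)=-\int_{\partial P}w\,\partial_\tau(v-q)$, so $\tilde v\in V_k(P)$. For a suitable rotation $\mathbf q$ of $\nabla q$ by a right angle, $\|\nabla\tilde v-\mathbf q\|_{0,P}=|v|_{1,P}$. By Theorem~\ref{thm:approx}, some $w\in W$ satisfies
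\[
\|\nabla v-\nabla q-\curl w\|_{0,P}^2=|\tilde v-w|_{1,P}^2\le(\varepsilon/2)\,|v|_{1,P}^2 .
\]
The bounds now follow from Pythagoras' theorem.
\end{proof}

\subsection{Higher dimensions}
The construction of $W_p$ is planar. In dimension $d\ge3$ we can still remove every condition on the faces, and the dependence on $k$, if we keep \textbf{(G1)}. We use the classical energy identity for potentials; see, for instance, \cite{NP}.

Let $P\subset\R^d$ be a polytope, and define $V_k(P)$ and $V_k^*$ with faces in place of edges. The elements of $V_k^*$ are signed measures on $\overline P$. With $\Gamma_d$ the fundamental solution of $-\Delta$, put
\[
\mathcal I(\eta)=\iint\Gamma_d(x-y)\,d\eta(x)\,d\eta(y),\qquad
\sigma^P(v,v)=\sup\Big\{\frac{\eta(v)^2}{\mathcal I(\eta)}:\ \eta\in V_k^*\setminus\{0\},\ \eta(1)=0\Big\}.
\]
This is a quadratic form in the degrees of freedom of $v$.

\begin{proposition}
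Under \textbf{\textup{(G1)}}, $a^P(v,v)\le\sigma^P(v,v)\le C(d,\gamma_0)\,a^P(v,v)$ for all $v\in V_k(P)$.
\end{proposition}

\begin{proof}
For $\eta(1)=0$, let $|\eta|_{-1}=\sup\{\eta(z):|z|_{1,P}\le1\}$. The number $\mathcal I(\eta)^{1/2}$ is the supremum of $\eta(z)$ over compactly supported $z\in H^1(\R^d)$ with $|z|_{1,\R^d}\le1$. Restriction to $P$ gives $\mathcal I(\eta)\le|\eta|_{-1}^2$. The Poincar\'e inequality and Stein's extension theorem give $|\eta|_{-1}^2\le C(d,\gamma_0)\,\mathcal I(\eta)$. Finally, the supremum of $\eta(v)/|\eta|_{-1}$ over the $\eta$ in the definition of $\sigma^P$ equals $|v|_{1,P}$, as the choice $\eta=a^P(v,\cdot)$ shows.
\end{proof}

\section{Implementation}\label{sec:impl}

We return to the planar stabilization. Fix a basis of $W_p$. Let $\mathsf A$ be its stiffness matrix, and let $\mathsf B$ be the matrix of its degrees of freedom. If $\mathbf v$ collects the degrees of freedom of $v$, the coefficients $\mathbf w$ of $Rv$ solve
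\[
\begin{pmatrix}\mathsf A&\mathsf B^T\\ \mathsf B&0\end{pmatrix}
\begin{pmatrix}\mathbf w\\ \mathbf m\end{pmatrix}=
\begin{pmatrix}0\\ \mathbf v\end{pmatrix},
\qquad\text{and}\qquad\sigma^P(v,v)=\mathbf w^T\mathsf A\mathbf w .
\]
The system is nonsingular, because $\mathsf B$ is onto by Theorem~\ref{thm:main}(i), and $\mathsf A$ is positive definite on $\ker\mathsf B$.

No quadrature is needed. On $K$, the functions of $W_p$ are polynomials on cells bounded by segments and by pieces of end arcs. Green's formula reduces the integrals to the boundaries of these cells, where the integrands are exponential polynomials of the parameter. On a core we integrate in the variable $\zeta$. By \eqref{eq:glue}, the integrands are, on finitely many rectangles or half-strips, sums of products of exponential polynomials in $t$ and in $\theta$. Every entry of $\mathsf A$ and $\mathsf B$ thus reduces to integrals of the form $\int s^j\ee^{\alpha s}ds$.

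The geometric data are the intervals $I$, the points $x_j$, and the intersections of the end arcs with the lines across which the $\chi_j$ change formula. They depend only on $P$, and not on $k$ or $\varepsilon$. Finding them involves intersections of segments with explicit curves, but no differential equation.

\section{Conclusions}\label{sec:concl}

In two dimensions, virtual elements can be stabilized with no hypothesis on the simple polygons of the mesh and with no loss in the degree. The exact local stiffness matrix, nonconforming or conforming, is reproduced within a spectral factor $1+\varepsilon$ by an explicit auxiliary problem. For fixed $\varepsilon$, its size is proportional to the number of degrees of freedom.

The results concern exact arithmetic, and we report no numerical tests. We have not optimized the absolute constant in the dimension bound, and we have not analyzed the cost of the geometric preprocessing or the conditioning of the basis of $W_p$. On regular elements the forms of \cite{BMPP} are simpler to use. In three dimensions our result still requires \textbf{(G1)}, and we do not know whether Theorem~\ref{thm:main} has an analogue for arbitrary polyhedra.

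\appendix

\section{Proof of Lemma~\ref{lem:structure}}\label{app}

Suppose that the lemma fails for some $\ell$. The sets $Z$ and $\omega^\ell$ are covariant under translations and dilations. So there is a sequence of polygons and of points $x\in P$, with $M\to\infty$, such that
\[
\rho(x)=1,\qquad x\notin\bigcup\nolimits_\omega\omega^\ell,\qquad
Z\cap B(x,M)\text{ is empty or has diameter less than }1/M .
\]
We omit the index of the sequence and pass to subsequences freely. The symbols $O$ and $o$ refer to this sequence. Let $D\ge1$ be the $d_P$-distance from $x$ to the set of vertices. In each of two cases we show that $x$ eventually lies in some $\omega^\ell$, which is a contradiction.

\subsection*{Case 1: $D\to\infty$}
Let $e,e'$ be two edges with $d_P(x,e)\le1$ and $d_P(x,e')\le1$. The shortest paths to them meet no vertex. They are therefore perpendicular segments $[x,x_e]$ and $[x,x_{e'}]$, which lie in $P$ except for their feet. Each edge extends at least $D-1$ on both sides of its foot. Since the two edges do not cross, their lines form an angle $o(1)$.

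The two perpendiculars cannot point in nearly the same direction. If they did, the ray from $x$ through $x_e$ would meet $e$ before $e'$, and the ray through $x_{e'}$ would meet $e'$ before $e$. Some intermediate ray would then meet both edges at the same point. So the perpendiculars are nearly opposite. Hence $x$ lies in a strip, or in a wedge of opening $\pi\beta=o(1)$, bounded by the two lines and of width at most $2+o(1)$ near $x$.

Fix $\Lambda>2$, and let $X$ be the intersection of the closed strip or wedge with $\overline B(x,\Lambda)$. Eventually the straight sides of $X$ lie in the interiors of $e$ and $e'$. Suppose that other edges meet $X$, and let $z$ be the point of $X$ closest to $x$ that lies on one of them. Then $[x,z)\subset P$, so that edge extends at least $D-\Lambda$ on both sides of $z$. As it crosses neither $e$ nor $e'$, it runs between them and crosses $[x_e,x]\cup[x,x_{e'}]$. This is impossible. Hence the interior of $X$ lies in $P$.

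For a suitable order of the pair, the strip or wedge is parametrized by the chart of type (I) or (II) of $(e,e',\beta)$. Let $\gamma_{t_0}$ be the arc through $x$. Its length is $O(1)$. If $\Lambda$ is large in terms of $\ell$, all the arcs $\gamma_t$ with $|t-t_0|\le\ell+1$ lie in $B(x,\Lambda)$, so these values of $t$ are admissible. Thus $x\in\omega^\ell$.

\subsection*{Case 2: $D$ is bounded}
Place the origin at a vertex nearest to $x$ for $d_P$. Then $(0,x]\subset P$ and $|x|=D$. Put $\eta=2/M$, $B_0=\overline B(0,\eta)$ and $B_\infty=B(0,1/\eta)$. Eventually
\begin{equation}\label{eq:gap}
Z\cap B_\infty\subset B_0 .
\end{equation}
Call an edge a \emph{chord} if it meets $B_\infty$ but has no endpoint there. Every other edge that meets $B_\infty$ has an endpoint in $B_0$. The chords are disjoint within $B_\infty$ and avoid the origin. Remove them from $B_\infty$, and let $U$ be the component that contains $0$. It is convex and contains $x$.

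\smallskip
\emph{(a) A chord $e_1$ that meets $\overline{P\cap U}\cap B(0,1/(2\eta))$ also meets $B_0$.}
The polygon lies on the side of $e_1$ that faces the origin, and no other chord separates $e_1\cap B_\infty$ from the origin. The definition of $Z$ is invariant under rotations by right angles. So we may assume that $e_1$ passes below the origin, with slope at most $1$ in absolute value. Its points with abscissa in $[-\eta,\eta]$ lie in $B_\infty$. From each of them, move upwards through $P$ until $\partial P$ is met.

Suppose that none of the points reached is a vertex. Then the edge reached is locally constant as a function of the abscissa, and so it is a single edge $e_2$. The endpoints of $e_2$ have abscissae outside $[-\eta,\eta]$, so they are outside $B_\infty$ by \eqref{eq:gap}. At abscissa $0$, the edge $e_2$ passes strictly between $e_1$ and the vertex $0$. It is thus a chord that separates $e_1\cap B_\infty$ from the origin, a contradiction. So some vertex is reached. The corresponding starting point belongs to $Z\cap B_\infty\subset B_0$, which proves (a).

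\smallskip
\emph{(b) The point $x$ lies in a sector.}
Consider the annulus $2\eta<|z|<1/(2\eta)$. The edges that meet $B_0$ intersect it in disjoint segments, each joining its two boundary circles. There is at least one such segment, because $\partial P$ is connected, contains $0$ and surrounds $x$. These segments cut the annulus into sectors. The component $S$ of $x$ in the intersection of $P$ with the annulus lies in $U$. By (a), its boundary within the annulus lies on these segments, so $S$ is one of the sectors.

Let $e$ carry the clockwise side of $S$, and $e'$ the counterclockwise side. Then $\tau$ points outwards and $\tau'$ inwards. We have $-\tau'=\ee^{i\pi\beta}\tau$, where the angular width of $S$ at radii of order one is $\pi\beta+o(1)$. This width cannot tend to zero, since $x$ would then be within $d_P$-distance $o(1)$ of two distinct edges. We may therefore assume that $\beta$ converges to a limit in $(0,2]$. Let $\Gamma$ be the closed arc $\overline S\cap\{|z|=3\eta\}$.

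\smallskip
\emph{(c) The edges $e$ and $e'$ are distinct, and one of them has an endpoint in $B_0$.}
Suppose first that they are distinct chords. Both meet $B_0$, and they are disjoint in $B_\infty$, so they form an angle $o(1)$. The set $U\supset S$ lies between them, which contradicts the lower bound on the width.

Suppose next that $e=e'$. This edge then crosses the annulus twice, so it is a chord. The points $0$ and $x$ lie on the same side of it. Hence $\Gamma$ and a segment in the interior of $e$ enclose the vertex $0$. But $\partial P$ minus the interior of $e$ is connected, avoids this closed curve, and contains both $0$ and the endpoints of $e$. This is again a contradiction, and (c) follows.

By the orientation, the endpoint in $B_0$ is the vertex $y$ or $y'$ of Step~1.

\smallskip
\emph{(d) The chart of $(e,e',\beta)$ has $z_0=O(\eta)$ and $b=O(\eta)$.}
Suppose that $y'\in B_0$; the other case is symmetric. Following $e'$ and then $\Gamma$, we see that $d_P(y',e)=O(\eta)$. If the selected vertex is $y$, there is therefore a path of length $O(\eta)$ in $\overline P$ from $y$ to $e'$. The arc $\Gamma$ cuts $\overline P$ into two parts. The part that contains $y$ meets $e'$ only in the segment between $\Gamma$ and $y'$. So the path meets $\Gamma$ or this segment, and both lie in $\overline B(0,3\eta)$. Hence $y=O(\eta)$.

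In all cases the selected vertex is $O(\eta)$. Since the lines of $e$ and $e'$ both meet $B_0$, (d) follows. For type (II) we also get $z_1=O(\eta)$, because $\beta$ is bounded away from zero.

\smallskip
\emph{(e) Conclusion.}
Define $t_0$ by $|\kappa|\ee^{\beta t_0}=\beta$. We claim that
\begin{equation}\label{eq:limit}
F(t_0+\zeta)-\tau\ee^{\beta\zeta}\longrightarrow0\qquad\text{locally uniformly in }\zeta\in\mathbb C .
\end{equation}
For type (II) this is immediate from (d). For type (III) we have $|\kappa|=|b|\to0$, so $t_0\to\infty$. The integral term of $F$ is then
\[
O\big(|b|(1+t_0)\max\{1,\ee^{(\beta-1)t_0}\}\big)=O\big((1+t_0)\,\ee^{-t_0/2}\big),
\]
which proves \eqref{eq:limit}.

Use the coordinate $\log(z/\tau)$ on $\overline S$. Over any bounded range of its real part, $S$ is the region between two graphs, which are $o(1)$-close in $C^1$ to the horizontal lines at heights $0$ and $\pi\beta$. Fix $\Lambda>0$ and let $|t-t_0|\le\Lambda$. By \eqref{eq:limit}, in this coordinate $\gamma_t$ is $o(1)$-close in $C^1$ to the vertical segment $\theta\mapsto\beta(t-t_0+i\theta)$. Its endpoints lie exactly on the two graphs, because $F$ maps the sides of the strip into the lines of $e$ and $e'$. So $\gamma_t$ is a simple arc that lies in $S$ apart from its endpoints, and $t$ is admissible.

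Since $\log|x|=O(1)$, by continuity one of these arcs, with $t-t_0=O(1)$, passes through $x$. As $\Lambda$ is arbitrary, $x$ eventually lies in $\omega^\ell$. This completes the proof. \qed

\end{document}
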